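\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Optimal rates of clustering]{Optimal rates for the uniform clustering
of zeros of deterministic and random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Nikeghbali gave a condition on the coefficients under which the
zeros of a sequence of polynomials cluster uniformly near the unit circle. We
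replace their height by one whose smallness is also necessary, and bound the
angular discrepancy in terms of it, with the best possible leading constant and
no logarithm of the degree. Along the way we obtain a short proof of the sharp
Erd\H{o}s--Tur\'an inequality. We then show that for independent, identically
distributed coefficients the discrepancy in degree $N$ is $O(\log N)$. No
moments are assumed, the constant is absolute, and the order is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper concerns the speed at which the zeros of a polynomial of high degree
spread out evenly along the unit circle $\T$.

Let $P(z)=\sum_{k=0}^N a_kz^k$, with $a_0a_N\neq0$, have zeros
$z_1,\dots,z_N$. For $0<\rho<1$ let $\nu_N(\rho)$ count the zeros with
$1-\rho\le|z_j|\le 1/(1-\rho)$, and for an arc $I\subset\T$ let $\nu_N(I)$ count
those with $z_j/|z_j|\in I$. Write $m$ for normalized arc length. The
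\emph{discrepancy} of $P$ is
\[
D(P)=\sup_I\,|\nu_N(I)-Nm(I)|.
\]
Passing to complements shows that it is also the supremum of $\nu_N(I)-Nm(I)$
over closed arcs, single points included. The zeros of a sequence $(P_N)$, with
$\deg P_N=N$, \emph{cluster uniformly} if $\nu_N(\rho)/N\to1$ for every $\rho$
and $\nu_N(I)/N\to m(I)$ for every $I$.

Hughes and Nikeghbali \cite{HN} proved that this happens whenever
\[
L_N(P)=\log\sum_k|a_k|-\tfrac12\log|a_0a_N|
\]
is $o(N)$. They combined their bound $N-\nu_N(\rho)\le 2L_N/\rho$ with the bound
$D^2\le CNL_N$ of Erd\H{o}s and Tur\'an \cite{ET}. The height $L_N$ has two
defects. It is large as soon as one end coefficient is tiny, and it has size
$\log N$ even when all the coefficients have modulus one. For $0\le r<1$ we use
instead (with $0^0=1$)
\[
H_r(P)=\frac{1+r}{1-r}\Bigl(\log\max_k|a_k|
-\tfrac12\log\max_k|a_k|r^k-\tfrac12\log\max_k|a_k|r^{N-k}\Bigr).
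\]
Then $0\le H_r\le\frac{1+r}{1-r}H_0$ and $H_0\le L_N\le H_0+\log(N+1)$.

\begin{thm}\label{thm:main}
For each $0\le r<1$ there is a constant $C_r$ such that, for every $P$ as above
and every $0<\rho<1$, with $H=H_r(P)$,
\begin{align}
D(P)^2&\le 2N\bigl(H+C_r\log(H+2)\bigr),\label{eq:ang}\\
N-\nu_N(\rho)&\le\frac2\rho\Bigl(H+C_r\log\frac{H+2}{\rho}\Bigr).\label{eq:rad}
\end{align}
The factor $2$ in \eqref{eq:ang} cannot be lowered for any $r$, and for $r=0$
the constant $C_0$ cannot be taken below $1/3$. If $r>0$, the zeros of a
sequence $(P_N)$ cluster uniformly if and only if $H_r(P_N)=o(N)$.
\end{thm}

The strongest earlier form of the angular estimate is the following
\cite{SW}. It came after work of Ganelius, Mignotte, Soundararajan \cite{Sou}
and Carneiro et al.\ \cite{Car}, and its constant is optimal by examples of
Amoroso and Mignotte \cite{AM}.

\begin{thm}[Shu--Wang]\label{thm:SW}
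One has $D(P)^2\le 2N\log\bigl(\max_\T|P|/\sqrt{|a_0a_N|}\bigr)$.
\end{thm}

In terms of $H_0$, this gives $D^2\le2N(H_0+\log(N+1))$. Inequality
\eqref{eq:ang} keeps the sharp constant and replaces $\log N$ by a term of order
$\log(H+2)$. For $r>0$ it also tolerates arbitrarily small end coefficients. We
do not assume Theorem~\ref{thm:SW}; a short proof of it falls out of our
argument.

Two features of Theorem~\ref{thm:main} have precedents. Borwein, Erd\'elyi and
K\'os \cite{BEK} removed $\log N$ from the bound on the number of real zeros,
with an unspecified constant; with the argument principle, this yields the order
of magnitude in \eqref{eq:ang} when $r=0$. Qualitative necessary and sufficient
conditions go back to Carlson and Bourion for sections of power series; see
Fern\'andez \cite{Fer} and Eremenko \cite{Ere}. What is new in the last
assertion of the theorem is that the same quantity gives the sharp rate.

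For random coefficients with arbitrary dependence, nothing better than
\eqref{eq:ang} can be expected, since they may be deterministic. In the
classical model the truth is far smaller.

\begin{thm}\label{thm:iid}
There are absolute constants $c,C>0$ with the following property. If $N\ge2$ and
$a_0,\dots,a_N$ are independent, identically distributed complex random
variables with $\Prob\{a_0=0\}=0$, then
\[
\E\bigl[e^{cD(P)}\bigr]\le N^{C}.
\]
Consequently $\E[D(P)]=O(\log N)$, and any sequence $(P_N)$ of such polynomials
satisfies $D(P_N)=O(\log N)$ almost surely.
\end{thm}

The order cannot be improved. Indeed $D(P)$ is at least the number of positive
zeros, whose mean for real Gaussian coefficients is asymptotic to
$\pi^{-1}\log N$ \cite{Kac}. We do not claim a matching lower bound for each
individual law.

Ibragimov and Zaporozhets \cite{IZ} proved, without a rate, that the angles
equidistribute for general laws. Pritsker and Sola \cite{PS} and Pritsker and
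Yeager \cite{PY} bounded the expected deviation in a sector by
$O(\sqrt{N\log N})$ under moment conditions. The results closest to
Theorem~\ref{thm:iid} are those of S\"oze, which count zeros on a curve rather
than in a sector. For any law, the mean number of zeros on a Lipschitz curve is
$O(\log^4N)$ \cite{So1}, and for any real law the mean number of real zeros is
$O(\log N)$ \cite{So2}. From \cite{So2} we take the use of Descartes' rule for
iterated partial sums, and from \cite{So1} the multiplication by $1-z$ that
removes the centring of the coefficients. The main new point is an exponential
tail bound, which lets us treat all rays at once.

Section~\ref{sect:estimates} is deterministic and proves
Theorems~\ref{thm:main} and~\ref{thm:SW}. Section~\ref{sect:random} deals first
with general random arrays and then with Theorem~\ref{thm:iid}. The letters
$c,C$ denote positive absolute constants, and $C_r$ a constant depending only on
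$r$; their values may change from line to line.

\section{Basic estimates}\label{sect:estimates}

\subsection{A majorant for an arc}

Let $\Lambda$ be the Fourier multiplier $|\xi|$, on the line or on the circle.
On the line $\Lambda u$ is the Hilbert transform
$\frac1\pi\,\mathrm{p.v.}\!\int u'(t)(y-t)^{-1}\dd t$ of $u'$. Test functions
with a controlled Hilbert transform are the tool of \cite{Sou,Car}; we shall
need only a one-sided bound. The passage from a half-line to an interval below
is Selberg's (see \cite{Va}).

\begin{lem}\label{lem:major}
Let $I$ be a closed arc and let $A>0$ satisfy $m(I)+1/(\pi A)\le1$. There is a
continuous $g$ on $\T$, equal to $\ind_I$ except within arc distance $1/A$ of
the endpoints of $I$, such that $\Lambda g\in L^{3/2}$ and
\[
\ind_I\le g\le2,\qquad \int g\,\dd m=m(I)+\frac1{4A},\qquad
\Lambda g\le A\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Let $\phi(y)=0$ for $y\le-\frac12$, let $\phi(y)=1$ for $y\ge\frac12$, and in
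between put
\[
\phi(y)=\sqrt{\tfrac14-y^2}+\frac12+\frac1\pi\arcsin 2y .
\]
Since $\cos t\ge1-2t/\pi$ on $[0,\pi/2]$, we have
$\ind_{[0,\infty)}\le\phi\le\frac32$. Also
$\int(\phi-\ind_{[0,\infty)})=\pi/8$. On $(-\frac12,\frac12)$ we have
$\phi'(y)=(\frac1\pi-y)(\frac14-y^2)^{-1/2}$. The Hilbert transform of
$(\frac14-y^2)^{-1/2}\ind_{|y|<1/2}$ is
$\sgn (y)(y^2-\frac14)^{-1/2}\ind_{|y|>1/2}$. Hence
\[
\Lambda\phi(y)=1-\frac{|y|-\sgn(y)/\pi}{\sqrt{y^2-1/4}}\,\ind_{|y|>1/2}\le1 .
\]
Identify $I$ with $[\alpha,\beta]$ and put
\[
g_0(y)=\phi\bigl(A(y-\alpha)/2\bigr)+\phi\bigl(A(\beta-y)/2\bigr)-1 .
\]
Then $\ind_{[\alpha,\beta]}\le g_0\le2$, $\int g_0=\beta-\alpha+\pi/(2A)$ and
$\Lambda g_0\le A$. The support of $g_0$ has length at most $2\pi$, and outside
it $\Lambda g_0(y)=-\frac1\pi\int g_0(t)(y-t)^{-2}\dd t\le0$. Let $g$ be the
$2\pi$-periodization of $g_0$. Then $\Lambda g$ is the periodization of
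$\Lambda g_0$, and at almost every point at most one of its terms is positive.
Its singularities are inverse square roots, so it lies in $L^{3/2}$.
\end{proof}

\subsection{A measure attached to the polynomial}

Put $b(z)=(1-|z|)/(1+|z|)$. Given $B\ge\max_\T|P|$, let $v=\log(B/|P|)$ and
define a positive measure on the closed disc by
\[
\mu_P=v\,\dd m+\sum_{|z_j|<1}2b(z_j)\,\delta_{z_j}.
\]
The Poisson--Jensen formula reads $v(z)=\int K(z,\xi)\,\dd\mu_P(\xi)$ for
$|z|<1$. Here $K$ is the Poisson kernel if $|\xi|=1$, and
$K(z,\xi)=\frac1{2b(\xi)}\log\bigl|\frac{1-\bar\xi z}{z-\xi}\bigr|$ if
$|\xi|<1$. In both cases
\begin{equation}\label{eq:K}
b(z)\le K(z,\xi)\le\frac{1-|z|^2}{|z-\xi|^2}.
\end{equation}
For $|\xi|<1$ this follows from $4b(\xi)\ge1-|\xi|^2$ and
\[
\Bigl(\frac{1+b(z)b(\xi)}{1-b(z)b(\xi)}\Bigr)^2
\le\Bigl|\frac{1-\bar\xi z}{z-\xi}\Bigr|^2
=1+\frac{(1-|z|^2)(1-|\xi|^2)}{|z-\xi|^2}.
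\]
In particular the total mass satisfies
\begin{equation}\label{eq:mass}
b(z)\|\mu_P\|\le v(z)\qquad(|z|<1).
\end{equation}

Fix $r$, and write
\[
\kappa=b(r),\qquad M=\max_k|a_k|,\qquad
h(P)=\kappa^{-1}\log\frac{M}{\max_k|a_k|r^k}.
\]
With $P^*(z)=z^N\overline{P(1/\bar z)}$ we have $2H_r(P)=h(P)+h(P^*)$. By
Cauchy's inequality there is a point $w$ with $|w|=r$ and
$|P(w)|\ge Me^{-\kappa h(P)}$. So for $B=(N+1)M$, \eqref{eq:mass} gives
\begin{equation}\label{eq:global}
\|\mu_P\|\le h(P)+\kappa^{-1}\log(N+1).
\end{equation}

The logarithm in \eqref{eq:global} cannot concentrate near two given points.
To see this we retreat into the disc everywhere else, in the manner of Borwein
and Erd\'elyi \cite{BE}. Given $\zeta_1,\zeta_2\in\T$, possibly equal, put
\[
d(z)=\min_i|z-\zeta_i|,\qquad\delta=N^{-1/4},\qquad
E=\{|z|\le1:\ d(z)\le\delta\}.
\]

\begin{lem}\label{lem:local}
If $N\ge2$, $B=(N+1)M$ and $h=h(P)$, then $\mu_P(E)\le h+C_r\log(h+2)$.
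\end{lem}

\begin{proof}
Let $Q=\mu_P(E)$. Write $v=v_1+v_2$, where $v_1$ comes from the part of $\mu_P$
on $E$. Then $v_2$ is nonnegative and superharmonic in the disc. Put
\[
\epsilon=\frac{\kappa}{16(h+2)},\quad
\Omega=\{z:1-|z|>\epsilon d(z)^2\},\quad
\Pi(z)=\tfrac14(z-\zeta_1)(z-\zeta_2).
\]
Then $w\in\Omega$, and $|\Pi|\le d/2\le1$ in the closed disc. We claim that on
$\partial\Omega$
\begin{equation}\label{eq:bdry}
v_2-8\log|\Pi|\ge\log(N+1)+\log\epsilon-8\epsilon Q .
\end{equation}
Where $d(z)<2\delta$, the left side is at least $2\log N\ge\log(N+1)$, and it
tends to $+\infty$ at $\zeta_1$ and $\zeta_2$. Where $d(z)\ge2\delta$, we have
$|z-\xi|\ge d(z)/2$ for $\xi\in E$, so $v_1(z)\le8\epsilon Q$ by \eqref{eq:K}.
There also $|P(z)|\le M/(1-|z|)$, so $v(z)\ge\log(N+1)+\log(\epsilon d(z)^2)$.
This proves the claim.

By the minimum principle \eqref{eq:bdry} holds at $w$. Now $v_1(w)\ge\kappa Q$,
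$v(w)\le\log(N+1)+\kappa h$ and $|\Pi(w)|\ge(1-r)^2/4$. Therefore
\[
(\kappa-8\epsilon)Q\le\kappa h+\log(1/\epsilon)+C_r,
\]
and the lemma follows from the choice of $\epsilon$.
\end{proof}

\subsection{Proof of the inequalities}

Put $\mu=\mu_P+\mu_{P^*}$, both formed with the same $B$.

\begin{proposition}\label{prop:arc}
Let $I$ be a closed arc with endpoints $\zeta_1,\zeta_2$, let $X>0$, and put
$A=\sqrt{N/(8X)}$.
\begin{itemize}
\item[(a)] If $\|\mu\|\le2X$, then $\nu_N(I)-Nm(I)\le\sqrt{2NX}$.
\item[(b)] If $\mu(E)\le2X$ and $A\ge4/\delta$, then
$\nu_N(I)-Nm(I)\le\sqrt{2NX}+C\|\mu\|/\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
If $m(I)+1/(\pi A)>1$, the left side is less than $N/(\pi A)<\sqrt{2NX}$.
Otherwise take $g$ from Lemma~\ref{lem:major} and put $f=\Lambda g$. Extend both
harmonically to the disc, so that $f(s\zeta)=s\,\partial_s g(s\zeta)$ for
$\zeta\in\T$, and $f(0)=0$.

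Let $z_j^*$ be whichever of $z_j$ and $1/\bar z_j$ lies in the closed disc. On
$\T$ we have $\log|P(\zeta)|=\mathrm{const}+\sum_j\log|1-z_j^*\bar\zeta|$, so
comparing Fourier coefficients gives
\[
\sum_jg(z_j^*)-N\int g\,\dd m=-2\int f\log|P|\,\dd m=2\int fv\,\dd m .
\]
Define $F=f$ on $\T$ and $F(s\zeta)=(g(\zeta)-g(s\zeta))/(2b(s))$ for $0<s<1$.
Then
\begin{equation}\label{eq:dual}
\nu_N(I)-Nm(I)-\frac N{4A}\le\sum_jg(z_j/|z_j|)-N\int g\,\dd m=\int F\,\dd\mu .
\end{equation}
Harnack's inequality for $A-f\ge0$ gives $f(s\zeta)\le2As/(1+s)$. Hence
\[
g(\zeta)-g(s\zeta)\le2A\log\frac2{1+s}=2A\log(1+b(s))\le2Ab(s),
\]
that is, $F\le A$ throughout. Since $N/(4A)+2AX=\sqrt{2NX}$, this proves (a).

For (b) it remains to check that $F\le C/\delta$ off $E$. Let
$d(s\zeta)>\delta$. If $1-s\ge\delta/2$, the bound follows from $0\le g\le2$.
Otherwise $d(\zeta)>\delta/2$, so $g$ is constant on $\T$ within arc distance
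$\delta/4$ of $\zeta$. The Poisson integral then gives
$|g(\zeta)-g(s\zeta)|\le C(1-s)/\delta$, and letting $s\to1$ covers the points
of $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
Take $B=\max_\T|P|$. By \eqref{eq:mass} at $z=0$ we have
$\|\mu\|\le\log(B^2/|a_0a_N|)$. Now apply Proposition~\ref{prop:arc}(a).
\end{proof}

\begin{proof}[Proof of \eqref{eq:ang}]
Take $B=(N+1)M$. By \eqref{eq:global}, $\|\mu\|\le2H+2\kappa^{-1}\log(N+1)$. So
part (a) gives \eqref{eq:ang} if $H\ge N^{1/10}$, and also if $N$ is bounded in
terms of $r$.

Let $H<N^{1/10}$ and let $N$ be large. By Lemma~\ref{lem:local} for $P$ and
$P^*$, we have $\mu(E)\le2X$ for every arc, where $X=H+C_r\log(H+2)\ge1$. As
$X\le C_rN^{1/10}$, we have $A\ge4/\delta$ and
$C\|\mu\|/\delta\le C_rN^{7/20}\le\sqrt{N/X}$. Part (b) gives
$D(P)\le\sqrt{2NX}+\sqrt{N/X}$, whence $D(P)^2\le2N(X+2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rad}]
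Let $n$ be the number of zeros with $|z_j|<1-\rho$. With $h$ and $\epsilon$ as
in Lemma~\ref{lem:local}, put $t=1-\epsilon\rho$. Apply \eqref{eq:mass} to the
polynomial $P(tz)$, with $B=M/(1-t)$, at the point $w/t$. Each of the $n$ zeros
carries mass at least $2b((1-\rho)/t)\ge(1-\epsilon)\rho$, and
$b(w/t)\ge\kappa-\epsilon$. Thus
\[
(\kappa-\epsilon)(1-\epsilon)\rho n\le\kappa h+\log\frac1{\epsilon\rho},
\]
and so $\rho n\le h+C_r\log((h+2)/\rho)$. Add the same bound for $P^*$.
\end{proof}

\subsection{Necessity and sharpness}

By \eqref{eq:ang} and \eqref{eq:rad}, $H_r(P_N)=o(N)$ implies uniform
clustering. Conversely, let $r>0$ and suppose that the zeros cluster uniformly.
Put $\ell=\int\log|P_N|\,\dd m$, so that
$\log|P_N(\zeta)|=\ell+\sum_j\log|1-z_j^*\bar\zeta|$ on $\T$. The empirical
measures of the $z_j^*$ converge to $m$. For fixed $\eta>0$ the functions
$\xi\mapsto\log(|1-\xi\bar\zeta|+\eta)$, $\zeta\in\T$, are equicontinuous, and
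their common $m$-mean tends to $0$ with $\eta$. Hence
$\log M\le\log\max_\T|P_N|\le\ell+o(N)$. By Jensen's formula the mean of
$\log|P_N|$ on $|z|=r/2$ is
\[
\ell+\sum_j\log\frac{\max(r/2,|z_j|)}{\max(1,|z_j|)}=\ell-o(N),
\]
and $|P_N|\le2\max_k|a_k|r^k$ on that circle. So $h(P_N)=o(N)$, and likewise
$h(P_N^*)=o(N)$.

The next example completes the proof of Theorem~\ref{thm:main}. As in
\cite{AM}, it has a zero of high order at $1$.

\begin{example}
For $1\le n<N$ let $R(z)=(1-z)^n\,{}_2F_1(n-N,n;-N;z)$, where the series
terminates at degree $N-n$. The second factor is the reversed monic orthogonal
polynomial of that degree for the weight $|1-z|^{2n}$ on $\T$, and its norm is
known \cite[\S8.2]{Is}:
\[
\int|R|^2\dd m=\frac{(N-n)!\,(N+n)!}{N!^2}.
\]
Pfaff's transformation, read as an identity between coefficients, gives
\[
R(z)\equiv\sum_{j\le n}\frac{(n)_j(-n)_j}{(-N)_j\,j!}\Bigl(\frac z{z-1}\Bigr)^j
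\pmod{z^{N+1}}.
\]
Fix $\lambda>0$ and let $N\to\infty$ with $n^2/(2N)\to\lambda$. The coefficients
of $R$ converge to those of
\[
f_\lambda(z)=e^{-2\lambda z/(1-z)}=\sum_kc_kz^k .
\]
On $\T$ we have $f_\lambda(e^{\ii y})=e^{\lambda-\ii\lambda\cot(y/2)}$, so
$\sum|c_k|^2=e^{2\lambda}=\lim\int|R|^2\dd m$. The convergence therefore holds
in $\ell^2$. The polynomial $P=R+R^*$ vanishes to order at least $n$ at $1$, and
so
\[
\liminf\frac{D(P)^2}{2N}\ge\lambda,\qquad
\lim H_r(P)=\kappa^{-1}\log\frac{\max_k|c_k|}{\max_k|c_k|r^k}.
\]

Let $\lambda$ be large. The third derivative of $\cot(y/2)$ is at most
$-\frac14$, so van der Corput's lemma gives
$\max|c_k|\le Ce^\lambda\lambda^{-1/3}$. Thus
$\lim H_0\le\lambda-\frac13\log\lambda+C$, which forces $C_0\ge\frac13$. For
$r>0$ and $s=r(1-1/\lambda)$ we have
$\max|c_k|r^k\ge\lambda^{-1}f_\lambda(-s)$, and therefore
$\lim H_r\le\lambda+C_r\log\lambda$. So the factor $2$ is optimal for every $r$.

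If instead $e^{2\lambda}<2$, then $|c_k|<1=c_0$ for $k\ge1$. In this case
$H_r(P)=0$ for large $N$, while $D(P)\ge\sqrt{\lambda N}$.
\end{example}

\section{Clustering results for random polynomials}\label{sect:random}

\subsection{General sequences of random polynomials}

Theorem~\ref{thm:main} applies to each realization, whatever the dependence
between the coefficients.

\begin{cor}
Let $P_N(z)=\sum_{k=0}^Na_{N,k}z^k$ be random, with $a_{N,0}a_{N,N}\ne0$ almost
surely, and fix $0<r<1$. The zeros cluster uniformly almost surely (respectively
in probability) if and only if $H_r(P_N)/N\to0$ in the same sense. Moreover
\[
\E[D(P_N)]\le\sqrt{2N\E[H_r(P_N)]}+C_r\sqrt N .
\]
\end{cor}

\begin{proof}
The almost sure statement is immediate, and the statement in probability follows
by passing to subsequences. By \eqref{eq:ang}, $D\le\sqrt{2NH_r}+C_r\sqrt N$;
now use Jensen's inequality.
\end{proof}

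\begin{example}
Let $|a_{N,k}|=1$ for $0<k<N$ and $0<|a_{N,0}|,|a_{N,N}|\le1$, with any joint
law. Then $H_{1/2}\le3\log2$, so $D(P_N)\le C\sqrt N$ for every realization,
although $L_N$ may be arbitrarily large.
\end{example}

\subsection{Classical random polynomials}

We turn to Theorem~\ref{thm:iid}. Let $a_0,a_1,\dots$ be independent and
identically distributed, and put $a_{-1}=0$. Fix $\omega=e^{\ii\theta}\ne\pm1$
and define
\[
S^{(0)}_k=\re\bigl((a_k-a_{k-1})\omega^k\bigr),\qquad
S^{(j)}_k=\sum_{l=0}^kS^{(j-1)}_l .
\]
Let $\cZ$ be the set of sign changes of $S^{(19)}$. Thus $k\in\cZ$ when
$S_k^{(19)}$ is nonzero and opposite in sign to the last nonzero term before it.
(The number $19$ is chosen only to give convenient exponents.) The following
bound is the core of the proof. Its constants depend neither on the law nor on
$\omega$.

\begin{proposition}\label{prop:signs}
For all $N\ge1$ we have $\E\bigl[\exp(c\,\#(\cZ\cap[1,N]))\bigr]\le CN^2$.
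\end{proposition}

We prove it by showing that a short window, far in the future, is unlikely to
contain many sign changes. Fix integers $t\ge0$ and $1\le h\le d$, and let
$J=(t+d,t+d+h]$. Intervals here consist of integers unless the context says
otherwise. Write $\Delta u(k)=u(k+1)-u(k)$ and
\[
s_a(k)=\re(a\omega^k),\qquad \|a\|=\max_{t<k\le t+3d}|s_a(k)|,\qquad
\gamma=1+d|1-\omega| .
\]
Since $\omega\ne\pm1$, $\|\cdot\|$ is a norm on $\mathbb C$. For a real
polynomial $p$, let $\|p\|$ be the maximum of $|p|$ on the real interval
$[t,t+3d]$.

\begin{lem}\label{lem:sinus}
There is an absolute constant $d_0$ such that the following hold for $d\ge d_0$.
\begin{itemize}
\item[(a)] $|\Delta s_a(k)|\le C(\gamma/d)\|a\|$ for $t<k\le t+2d$.
\item[(b)] If $p$ has degree at most $18$ and a zero in $[t+d,t+3d]$, then
\[
\frac1d\sum_{t<k\le t+d}\bigl(\Delta(s_ap)(k)\bigr)^2
\ge c\,(\gamma/d)^2\|a\|^2\|p\|^2 .
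\]
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $t=0$, $0<\theta<\pi$ and $\|a\|=\|p\|=1$. It suffices to
show that every sequence of data with $d\to\infty$ has a subsequence along which
(a) and (b) hold with some constants. We may suppose that $p(dx)$ converges to a
polynomial $p_\infty(x)\not\equiv0$ with a zero in $[1,3]$, and that $d\theta$
and $d(\pi-\theta)$ converge in $[0,\infty]$. Call the left side of (b)
$\Sigma$.

Suppose that $d\theta$ is bounded, so that $\gamma$ is too. The function
$s_a(dx)$ is a combination of $\cos(d\theta x)$ and
$\sin(d\theta x)/(d\theta)$, which converge in $C^2[0,3]$ to linearly
independent functions. Along a subsequence it therefore converges in $C^2$ to an
analytic function $s_\infty\not\equiv0$. This gives (a), and
$d^2\Sigma\to\int_0^1((s_\infty p_\infty)')^2$. The limit is positive, since
$s_\infty p_\infty$ has a zero and is not identically zero.

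Suppose that $d(\pi-\theta)$ is bounded. Then $\gamma/d\to2$, so (a) is trivial.
Also $(-1)^ks_a(k)$ is a sinusoid of the kind just treated, so along a
subsequence $\Sigma\to4\int_0^1s_\infty^2p_\infty^2>0$.

In the remaining case $d|1-\omega^2|\to\infty$, so the averages of $\omega^{2k}$
over ranges of length proportional to $d$ tend to zero. Hence $1\le|a|\le2$
eventually, and $\gamma/d\sim|1-\omega|$. Now
$\Delta s_a(k)=\re(a(\omega-1)\omega^k)$ gives (a). Since
$\Delta(s_ap)=p\,\Delta s_a+O(1/d)$, we get
$|1-\omega|^{-2}\Sigma=\frac12|a|^2\int_0^1p_\infty^2+o(1)$.
\end{proof}

In place of moments we use the function
\[
G(y)=\E\bigl[\min(1,\|a_0-a_1\|^2/y^2)\bigr]\quad(y>0),\qquad
G(0)=\Prob\{a_0\neq a_1\}.
\]
It is continuous and nonincreasing on $[0,\infty)$, and it tends to $0$ at
infinity. For an interval $I\subset J$ put
\[
Y(I)=\gamma^{-1}\min_{q\ \mathrm{affine}}\ \max_{k\in I}|S^{(2)}_k-q(k)| .
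\]
This increases with $I$. It depends only on $(a_k)_{k\in I}$, because the second
difference of $S^{(2)}$ is $S^{(0)}$.

\begin{lem}\label{lem:two}
Let $d\ge d_0$.
\begin{itemize}
\item[(a)] $\Prob\{Y(I)>y\}\le C(\#I)\,G(y)$ for $I\subset J$ and $y\ge0$.
\item[(b)] Let $\sigma\in J$, $y>0$ and $G(y)>0$. Conditionally on all $a_k$
with $k\notin(t,t+d]$, the event
\begin{equation}\label{eq:small}
|S^{(j)}_\sigma|\le4\gamma y\,d^{j-2}\qquad(2\le j\le19)
\end{equation}
has probability at most $C(dG(y))^{-9}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By letting $y\downarrow0$ we may assume $y>0$. We have
\[
S^{(2)}_u=\sum_{k\le u}\bigl(s_{a_k}(k)-(u-k)\Delta s_{a_k}(k)\bigr).
\]
Replacing $a_k$ by $x_k=a_k-\xi$ for $k\in I$, with $\xi$ constant, and by $0$
for earlier $k$, does not change $Y(I)$. Hence
\[
\gamma Y(I)\le\max_u\Bigl|\sum_{k\in I,\,k\le u}s_{x_k}(k)\Bigr|
+d\max_u\Bigl|\sum_{k\in I,\,k\le u}\Delta s_{x_k}(k)\Bigr| .
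\]
By Fubini's theorem there is $\xi_0$ with
$\E[\min(1,\|a_0-\xi_0\|^2/y^2)]\le G(y)$. Put
$X_k=(a_k-\xi_0)\ind_{\|a_k-\xi_0\|\le y}$ and $\xi=\xi_0+\E[X_0]$. Outside an
event of probability at most $(\#I)G(y)$, we have $x_k=X_k-\E[X_k]$ for all
$k\in I$. Since $\E[\|X_k\|^2]\le y^2G(y)$, Lemma~\ref{lem:sinus}(a) and
Kolmogorov's maximal inequality finish the proof.

(b) We use the Fourier method of Esseen and Hal\'asz; see \cite[Ch.~7]{TV}. For
$k<\sigma$, the variable $a_k$ contributes $-\Delta(s_{a_k}p_j)(k)$ to
$S^{(j)}_\sigma$, where $p_j(x)=\binom{\sigma-x+j-1}{j-1}$. For $j\ge2$ this
polynomial vanishes at $\sigma+1$. For
$\tau=(\tau_2,\dots,\tau_{19})\in\mathbb R^{18}$ put
$p_\tau=\sum_j\tau_jd^{1-j}p_j$. As a polynomial in $(\sigma-x)/d$,
$d^{1-j}p_j$ has degree $j-1$, leading coefficient $1/(j-1)!$ and bounded
coefficients. Therefore $c|\tau|\le\|p_\tau\|\le C|\tau|$.

Define $u_k(a)\in\mathbb R^{18}$ by
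$\langle\tau,u_k(a)\rangle=(d/\gamma)\Delta(s_ap_\tau)(k)$. It is real-linear in
$a$. Under the conditioning, the vector $V=(\gamma^{-1}d^{2-j}S^{(j)}_\sigma)_j$
is a constant minus $\sum_{t<k\le t+d}u_k(a_k)$. By Lemma~\ref{lem:sinus} and
the bound $|\Delta p_\tau|\le C|\tau|/d$,
\[
|u_k(a)|\le C\|a\|,\qquad
\frac1d\sum_{t<k\le t+d}\langle\tau,u_k(a)\rangle^2\ge c\|a\|^2|\tau|^2 .
\]
Let $k_1,\dots,k_{18}$ be uniform on $(t,t+d]$, independent of each other and of
everything else. By the Cauchy--Binet formula,
$\det(u_{k_1}(a),\dots,u_{k_{18}}(a))^2$ has mean at least $c\|a\|^{36}$, and it
never exceeds $C\|a\|^{36}$. So for each $a$, with probability at least $c$, the
determinant has modulus at least $c\|a\|^{18}$. Let $\mathcal G$ be this event
for $a=\tilde a$, an independent copy of $a_0-a_1$.

Esseen's inequality \cite[Lemma~7.17]{TV} bounds the probability of
\eqref{eq:small} by
$C\int_{|\tau|\le1}|\E[e^{\ii\langle\tau,V\rangle/y}]|\,\dd\tau$. Applying
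$|x|\le e^{-(1-|x|^2)/2}$ to the characteristic function of each summand, we see
that the integrand is at most $\exp(-\frac d{36}\E[\Psi])$, where
\[
\Psi=\sum_{l=1}^{18}(1-\cos\eta_l),\qquad
\eta_l=\langle\tau,u_{k_l}(\tilde a)\rangle/y .
\]
Put $\lambda=\|\tilde a\|/y$ and $W=\min(1,\lambda^2)$. Let $\E'$ denote
expectation for the probability measure with density proportional to
$W\ind_{\mathcal G}$. Since $\E[W\ind_{\mathcal G}]\ge cG(y)$, we have
$\E[\Psi]\ge cG(y)\E'[\Psi/W]$. By Jensen's inequality the integrand is at most
$\E'[\exp(-cdG(y)\Psi/W)]$.

Integrate first in $\tau$, using $\eta_1,\dots,\eta_{18}$ as variables. On
$\mathcal G$ the result is at most
\[
C\Bigl(\frac1\lambda\int_{|\eta|\le C\lambda}
e^{-cdG(y)(1-\cos\eta)/W}\dd\eta\Bigr)^{18}
\le C\Bigl(\frac{1+\lambda}{\lambda}\sqrt{\frac W{dG(y)}}\Bigr)^{18}
\le C(dG(y))^{-9}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:window}
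For all $t\ge0$ and $1\le h\le d$,
\[
\Prob\bigl\{\#(\cZ\cap J)\ge480\bigm|a_0,\dots,a_t\bigr\}\le C(h/d)^4 .
\]
\end{lem}

\begin{proof}
We may assume that $d\ge d_0$. If $\#(\cZ\cap J)\ge480$, then $J$ contains $24$
disjoint intervals, which we call blocks, on each of which $S^{(19)}$ changes
sign $19$ times. Taking differences loses at most one sign change. So each
$S^{(j)}$, $2\le j\le19$, takes both signs on every block.

Group the blocks into eight consecutive triples. In a given triple, choose
$u,u+1$ in the first block with $S^{(2)}_uS^{(2)}_{u+1}\le0$, and $v-1,v$ in the
third with $S^{(2)}_{v-1}S^{(2)}_v\le0$. Put $I=[u,v]$. The best affine
approximation $q$ to $S^{(2)}$ on $I$ satisfies $|q|\le\gamma Y(I)$ at some real
point of $[u,u+1]$ and at some real point of $[v-1,v]$. Hence
$|q|\le3\gamma Y(I)$ and $|S^{(2)}|\le4\gamma Y(I)$ on $I$. As each $S^{(j)}$
takes both signs on $I$, we have $\max_I|S^{(j)}|\le d\max_I|S^{(j-1)}|$ for
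$3\le j\le19$. We have thus found eight disjoint intervals $I\subset J$ with
\begin{equation}\label{eq:hull}
Y(I)>0,\qquad\max_I|S^{(j)}|\le4\gamma Y(I)\,d^{j-2}\quad(2\le j\le19).
\end{equation}

These intervals depend on the whole past. We locate them by points that depend
only on $(a_k)_{k\in J}$. For $y\ge0$ put $\sigma_0=t+d$, and let $\sigma_{l+1}$
be the least $k\in J$ with $k>\sigma_l$ and $Y((\sigma_l,k])>y$, if there is
one. Call $\sigma_1,\sigma_2,\dots$ the \emph{$y$-marks}, and let $M_y$ be their
number. By monotonicity, every $I\subset J$ with $Y(I)>y$ contains a $y$-mark.
The marks are stopping times. So by Lemma~\ref{lem:two}(a), given the earlier
marks, the next one occurs within $n$ steps with probability at most $CnG(y)$.
It follows that
\begin{equation}\label{eq:marks}
\Prob\{M_y\ge8\}\le(ChG(y))^8,\qquad \E[M_y]\le C(1+hG(y)).
\end{equation}
For the second bound, note that with conditional probability at least $\frac12$
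each step either ends the sequence or has length at least $c/G(y)$.

Put $\eta=(hd)^{-1/2}$, and let $L\ge0$ be least with $G(0)\le2^L\eta$. Choose
$y_0>\dots>y_L=0$ with $G(y_i)=2^i\eta$ for $i<L$. If all eight intervals have
$Y(I)>y_0$, then $M_{y_0}\ge8$, and this has probability at most
$C(h\eta)^8=C(h/d)^4$.

Otherwise one of them has $y_{i+1}<Y(I)\le y_i$ for some $i<L$. By
\eqref{eq:hull}, some $y_{i+1}$-mark $\sigma$ then satisfies \eqref{eq:small}
with $y=y_i$. Condition on all $a_k$ with $k\notin(t,t+d]$, which fixes the
marks. By Lemma~\ref{lem:two}(b), \eqref{eq:marks} and $d\eta\ge1$, this event
has probability at most
\[
C(1+2^{i+1}h\eta)(2^id\eta)^{-9}\le C(2^id\eta)^{-8}=C\,2^{-8i}(h/d)^4 .
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
We may assume that $N$ is a power of $2$. Consider the real dyadic intervals
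$(ih,(i+1)h]\subset(0,N]$, with $h=1,2,4,\dots$. Call one \emph{heavy} if it
contains at least $480$ points of $\cZ$, and let $T$ be the number of heavy
intervals. The maximal intervals that are not heavy cover $(0,N]$, and there are
at most $1+2T$ of them. Hence $\#(\cZ\cap[1,N])\le480(1+2T)$.

Let $R\ge2$ be a constant to be chosen. Go through the heavy intervals in order
of increasing length. Retain one of length $h$ if it is at distance at least
$Rh$ from $0$ and from all those already retained. List the retained intervals
from left to right as $J_l=(t_l-h_l,t_l]$, $1\le l\le p$, and put $t_0=0$,
$h_0=1$. The gaps satisfy
\begin{equation}\label{eq:gaps}
d_l:=t_l-h_l-t_{l-1}\ge R\max(h_l,h_{l-1}).
\end{equation}

Every heavy interval of length $h$ lies within distance $(R+2)h$ of the set
$\{t_l:l\ge0,\ h_l\le h\}$. Adding these points from left to right, we see that
this neighbourhood has measure at most
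\[
CRh+C\sum_{l\ge1,\ h_l\le h}\min(Rh,d_l).
\]
Indeed, $t_l$ adds at most $CRh$. If $h_{l-1}\le h$ it also adds at most
$t_l-t_{l-1}\le2d_l$, while if $h_{l-1}>h$ then $d_l\ge Rh$. Dividing by $h$ and
summing over dyadic $h\le N$ gives
\[
T\le CR\Bigl(\log 2N+\sum_{l=1}^p\log\frac{d_l}{h_l}\Bigr).
\]
So for some $c_R>0$ depending only on $R$,
\[
\exp\bigl(c_R\,\#(\cZ\cap[1,N])\bigr)\le CN\prod_{l=1}^p\frac{d_l}{h_l}.
\]

Whether $J_l$ is heavy is determined by $a_0,\dots,a_{t_l}$. By
Lemma~\ref{lem:window} and successive conditioning, given intervals satisfying
\eqref{eq:gaps} are all heavy with probability at most $\prod_lC(h_l/d_l)^4$.
Since $\prod_lh_{l-1}/h_l\ge1/N$, we obtain
\[
\E\bigl[\exp(c_R\,\#(\cZ\cap[1,N]))\bigr]\le CN^2\sum_{p\ge0}\
\sum_{J_1,\dots,J_p}\ \prod_{l=1}^pC\,\frac{h_{l-1}}{h_l}
\Bigl(\frac{h_l}{d_l}\Bigr)^3 .
\]
Given $J_{l-1}$ and $h_l$, the gap $d_l$ runs through a progression of
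difference $h_l$, subject to \eqref{eq:gaps}. The sum of the $l$th factor over
$J_l$ is therefore at most
\[
\frac C{R^2}\sum_{h\ \mathrm{dyadic}}\frac{h\,h_{l-1}}{\max(h,h_{l-1})^2}
\le\frac C{R^2}.
\]
Choose $R$ so that this is at most $\frac12$, and sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Only countably many rays from the origin contain a zero of $P$ with positive
probability. Choose $\theta_l\in(2\pi(l-1)/N,2\pi l/N)$, $1\le l\le N$, avoiding
these rays and the real axis. Let $w(P,\theta)$ be the increment of
$\arg P(se^{\ii\theta})$ over $0\le s\le1$, and put
$\widetilde P(z)=z^NP(1/z)$. The increment of $\arg P$ along the whole ray is
$w(P,\theta)-w(\widetilde P,-\theta)$.

Apply the argument principle to the sector between two of the chosen rays. For
the corresponding arc $I$, it shows that $2\pi(\nu_N(I)-Nm(I))$ is the
difference of the two increments. Any closed arc $I$ either has
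$m(I)\ge1-4/N$, or lies in such an arc whose measure is larger by at most $4/N$.
Hence
\begin{equation}\label{eq:rays}
D(P)\le4+\frac1\pi\max_l\bigl(|w(P,\theta_l)|+|w(\widetilde P,-\theta_l)|\bigr).
\end{equation}

Fix $\omega=e^{\ii\theta_l}$. Let $n$ be the number of zeros in $(0,1)$ of
$u(s)=\re\bigl((1-s\omega)P(s\omega)\bigr)$, with $n=0$ if $u\equiv0$. Between
consecutive zeros of $u$, the argument of $(1-s\omega)P(s\omega)$ changes by at
most $\pi$, and that of $1-s\omega$ changes by at most $\pi/2$ in total. So
$|w(P,\theta_l)|\le\pi(n+2)$.

The $k$th Taylor coefficient of $u(s)/(1-s)^{19}$ equals $S_k^{(19)}$ for
$k\le N$. For $k>N$ it is a polynomial in $k$ of degree at most $18$. By
Descartes' rule for power series \cite[Part~V, Ch.~1]{PSz}, $n$ is at most the
number of sign changes of these coefficients. Thus $n\le\#(\cZ\cap[1,N])+19$,
and Proposition~\ref{prop:signs} gives $\E[e^{c|w(P,\theta_l)|}]\le CN^2$. The
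same holds for $w(\widetilde P,-\theta_l)$, since $\widetilde P$ has the same
law as $P$.

Summing over the $2N$ terms in \eqref{eq:rays}, and decreasing $c$, we get
$\E[e^{cD(P)}]\le CN^3$. This is the stated bound, as $N\ge2$. The estimate for
the mean follows from Jensen's inequality, and the almost sure estimate from
Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{rem}
Since the constants are absolute, the common law of the coefficients may change
with $N$. The theorem also covers tails so heavy that the zeros do not approach
the unit circle at all.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} F. Amoroso and M. Mignotte, \emph{On the distribution of the roots
of polynomials}, Ann. Inst. Fourier \textbf{46} (1996), 1275--1291.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Littlewood-type problems on
subarcs of the unit circle}, Indiana Univ. Math. J. \textbf{46} (1997),
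1323--1346.

\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os, \emph{Littlewood-type
problems on $[0,1]$}, Proc. London Math. Soc. \textbf{79} (1999), 22--46.

\bibitem{Car} E. Carneiro, M. K. Das, A. Florea, A. V. Kumchev, A. Malik,
M. B. Milinovich, C. Turnage-Butterbaugh and J. Wang, \emph{Hilbert transforms
and the equidistribution of zeros of polynomials}, arXiv:2104.00105.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On the distribution of roots of
polynomials}, Ann. of Math. \textbf{51} (1950), 105--119.

\bibitem{Ere} A. Eremenko, \emph{Zeros and coefficients}, arXiv:2209.12022.

\bibitem{Fer} J. L. Fern\'andez, \emph{Zeros of sections of power series:
deterministic and random}, arXiv:1507.02843.

\bibitem{HN} C. P. Hughes and A. Nikeghbali, \emph{The zeros of random
polynomials cluster uniformly near the unit circle}, Compos. Math. \textbf{144}
(2008), 734--746.

\bibitem{IZ} I. Ibragimov and D. Zaporozhets, \emph{On distribution of zeros of
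random polynomials in complex plane}, arXiv:1102.3517.

\bibitem{Is} M. E. H. Ismail, \emph{Classical and Quantum Orthogonal Polynomials
in One Variable}, Cambridge University Press, 2005.

\bibitem{Kac} M. Kac, \emph{On the average number of real roots of a random
algebraic equation}, Bull. Amer. Math. Soc. \textbf{49} (1943), 314--320.

\bibitem{PSz} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in
Analysis II}, Springer, 1976.

\bibitem{PS} I. E. Pritsker and A. A. Sola, \emph{Expected discrepancy for zeros
of random algebraic polynomials}, arXiv:1307.6202.

\bibitem{PY} I. E. Pritsker and A. M. Yeager, \emph{Zeros of polynomials with
random coefficients}, arXiv:1407.6769.

\bibitem{SW} R. Shu and J. Wang, \emph{The sharp Erd\H{o}s--Tur\'an inequality},
arXiv:2109.11006.

\bibitem{Sou} K. Soundararajan, \emph{Equidistribution of zeros of polynomials},
arXiv:1802.06506.

\bibitem{So1} K. S\"oze, \emph{Real zeroes of random polynomials, I.
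Flip-invariance, Tur\'an's lemma, and the Newton--Hadamard polygon},
arXiv:1601.04850.

\bibitem{So2} K. S\"oze, \emph{Real zeroes of random polynomials, II. Descartes'
rule of signs and anti-concentration on the symmetric group}, arXiv:1601.04858.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.

\bibitem{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis},
Bull. Amer. Math. Soc. \textbf{12} (1985), 183--216.

\end{thebibliography}
\end{document}
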